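\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
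\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf Regularity and low Mach number limit of the compressible Navier--Stokes system for large finite energy data on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional isentropic compressible Navier--Stokes system on the torus, with adiabatic exponent $\gamma>3/2$ and Mach number $\ep$. The data are large and ill-prepared, may contain vacuum, and are only assumed to have finite energy. We prove that every finite energy weak solution has bounded density and bounded velocity outside a set of times of measure $O(\ep)$. This is the endpoint of a form of Leray's structure theorem that holds uniformly in $\ep$ on all time scales down to $\ep^2$. Nothing is assumed about the regularity of the incompressible limit. Near every time at which the limit is regular, we show that there are no exceptional times once $\ep$ is small, and that the velocity converges uniformly after the acoustic waves are subtracted. For positive times, this carries the transfer of regularity from incompressible to slightly compressible flow, known for subcritical and critical data, over to the whole energy class.
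\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the system
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\p_t\rho+\Div(\rho u)=0,\\
&\p_t(\rho u)+\Div(\rho u\otimes u)-\cA u+\frac{\nabla P(\rho)}{\ep^2}=0
\end{aligned}\right.
\end{equation}
on the three-dimensional torus $\T$ with periods $2\pi b_1,2\pi b_2,2\pi b_3$. The unknowns are the density $\rho\ge0$ and the velocity $u$, and $\ep$ is the Mach number. Throughout,
\[
\cA=\mu\Delta+(\mu+\lambda)\nabla\Div,\quad \mu>0,\quad \nu:=2\mu+\lambda>0,\qquad P(\rho)=\frac{\rho^\gamma}{\gamma},\quad\gamma>\frac32 .
\]
The limit system for $\ep\to0$ is
\begin{equation}\label{ins}
\p_tv+v\cdot\nabla v-\mu\Delta v+\nabla\pi=0,\qquad \Div v=0 .
\end{equation}

There are two theories of this limit. The first, which goes back to Klainerman and Majda \cite{KM}, deals with strong solutions. Its main conclusion is that \eqref{cns} inherits the regularity of \eqref{ins}: if $v$ is regular on $[0,T_0]$, so is $(\rho,u)$ for small $\ep$. Danchin \cite{D1,D2} proved this for ill-prepared data that are either large and subcritical or small and critical. Large critical data were treated by Fujii \cite{Fu} in the whole space and by Li \cite{Li} on the torus. These results need a continuous, positive initial density and an initial velocity of at least critical regularity. They say nothing beyond the first singular time of $v$.

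The second theory deals with the finite energy weak solutions of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. (Existence on the torus has recently been extended to $\gamma>4/3$ in \cite{HPZ}.) Lions and Masmoudi \cite{LM} proved that these solutions converge to weak solutions of \eqref{ins}; see also \cite{DG,Ma}. This holds for all data and all times, but it gives no regularity. The available regularity theory for solutions with rough density, from Hoff \cite{Hoff} and Desjardins \cite{De} to \cite{DFP} and the recent preprints \cite{HT,PV}, starts from data much better than the energy class.

For \eqref{ins} the two points of view are joined by Leray's structure theorem \cite{Le}: a weak solution with the strong energy inequality is regular outside a small set of times. It is natural to ask whether slightly compressible flows inherit this unconditional regularity too. Leray's proof restarts the flow from a time at which $\nabla v\in L^2$. It does not apply to \eqref{cns}, since at such a time the density may be unbounded, and the continuity equation has no smoothing effect. Nor is a density bound automatic: for a range of $\gamma$, smooth solutions can implode \cite{MRRS}.

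\emph{We show that the unconditional regularity is inherited, down to the acoustic time scale $\ep^2$.} For every weak solution with energy at most $E_0$, and every $1\le\Lambda\le c/\ep$,
\[
\rho\le1+C\ep\Lambda,\qquad |u|\le C\Lambda,\qquad\|\nabla u\|_{L^2}^2\le C\Lambda
\]
outside $CE_0\Lambda$ time intervals of length $\Lambda^{-2}$. Near a regular time of the limit $v$, these bounds hold with a fixed $\Lambda$ and no exceptional set, and the convergence is uniform.

Section \ref{s2} fixes the notation and states the results, and Section \ref{s3} explains the method. In Section \ref{s4} we reduce Theorem \ref{main1} to three propositions, which are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} treats the limit $\ep\to0$. Standard tools are collected in Section \ref{s8}.

Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $\gamma,\mu,\lambda,b$. Constants $c_k,C_k$ also depend on the integer $k$.

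\section{Notations and the main theorems}\label{s2}

\subsection{Notations}

We write $\|\cdot\|_q$ for the $L^q$ norm in space, and $\PP$, $\QQ$ for the projections onto solenoidal fields and gradients. The form $\fa(u,z)=-\int\cA u\cdot z$ satisfies $\fa(u,u)=\mu\|\nabla\PP u\|_2^2+\nu\|\Div u\|_2^2$. Set
\[
H(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r),
\]
\[
a=\frac{\rho-1}{\ep},\qquad m=\rho u,\qquad E=\int\frac12\rho|u|^2+\frac{H(\rho)}{\ep^2}.
\]
A \emph{weak solution} is a distributional solution of \eqref{cns} on $(0,\infty)\times\T$ with the following properties, as in \cite{FNP}.
\begin{itemize}
\item $\rho\in C([0,\infty);L^1)\cap C_w([0,\infty);L^\gamma)$, $u\in L^2_{loc}([0,\infty);H^1)$ and $m\in C_w([0,\infty);L^{2\gamma/(\gamma+1)})$.
\item For every $\beta\in C^1([0,\infty))$ that is affine for large arguments,
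\begin{equation}\label{ren}
\p_t\beta(\rho)+\Div(\beta(\rho)u)=(\beta(\rho)-\rho\beta'(\rho))\Div u .
\end{equation}
\item $E'+\fa(u,u)\le0$ in $\cD'(0,\infty)$, and $E\le E_{in}$, the energy of the data.
\end{itemize}
We normalize the conserved quantities by $\int a=0$ and $\int m=0$. The second condition is a choice of Galilean frame.

We modify $E$ on a null set so that it is nonincreasing and right-continuous. Each relative energy below is $E$ plus a continuous function of time, and is modified accordingly. It is then right-continuous and can only jump downwards, so continuity arguments apply to it. Differential inequalities are understood in the sense of measures. A time is \emph{ordinary} if $E$ has not been modified there, $u\in H^1$ and $m=\rho u$. Almost every time is ordinary.

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $S_\kappa=\chi(-i\nabla/\kappa)$, and define
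\[
(A_\kappa,M_\kappa)=S_\kappa(a,m),\qquad r_\kappa=1+\ep A_\kappa,\qquad U_\kappa=M_\kappa/r_\kappa,
\]
\[
N_\kappa(t)=\|\nabla(A_\kappa,M_\kappa)\|_2^2+\kappa^2\int\frac12\rho|u-U_\kappa|^2+\frac{H(\rho|r_\kappa)}{\ep^2}.
\]
We put $N_\kappa=\infty$ if $\min r_\kappa<1/2$. When $\kappa=1/\ep$ we drop the index.

For $\kappa\le1/\ep$, the functions $\rho(\ep t/\kappa,x/\kappa)$ and $\ep u(\ep t/\kappa,x/\kappa)$ form a weak solution of
\begin{equation}\label{res}
\p_t\rho+\Div(\rho u)=0,\qquad\p_t(\rho u)+\Div(\rho u\otimes u)+\nabla P(\rho)=\sigma\cA u,\qquad\sigma=\ep\kappa\le1,
\end{equation}
on the torus $\kappa\T$. We always have $\kappa\ge\kappa_b/2$, where $\kappa_b=\min_h(2b_h)^{-1}$, and all constants are uniform in $\kappa$ and $\sigma$. For $\kappa=1/\ep$, so that $\sigma=1$, we speak of \emph{acoustic variables}. When working with \eqref{res} we write $S=S_1$, $a=\rho-1$ and
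\[
X=(A,M)=S(a,m),\qquad r=1+A,\qquad U=M/r,\qquad w=u-U,
\]
\[
\cE=\int\frac12\rho|w|^2+H(\rho|r),\qquad\cD=\cE+\|\nabla w\|_2^2,\qquad\cN_k=\|\nabla^kX\|_2^2+\cE,\qquad\cN=\cN_1 .
\]
Then $\cN=\ep^2\kappa N_\kappa$ at corresponding times. Finally,
\[
D_t=\p_t+u\cdot\nabla,\qquad\cB=\nabla\Delta^{-1}(1-S),\qquad\gamma_*=\min(\gamma,2),\qquad T_K(\rho)=K\,T_1(\rho/K),
\]
where $T_1$ is smooth and concave, $T_1(s)=s$ for $s\le1$, and $T_1(s)=3/2$ for $s\ge2$.

\subsection{The main theorems}

\begin{Theorem}\label{main1}
There are constants $c,C,C_k>0$ with the following property. Let $E_0\ge1$ and $\ep\sqrt{E_0}\le c$, and let $(\rho,u)$ be any weak solution of \eqref{cns} with $E_{in}\le E_0$. For every $\Lambda\in[1,c/\ep]$ there is a set $\Sigma_\Lambda\subset[0,CE_0]$, the union of at most $CE_0\Lambda$ closed intervals of length at most $\Lambda^{-2}$, such that the following hold.
\begin{enumerate}
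\item {\bf Uniform bounds.} For almost every $t\notin\Sigma_\Lambda$,
\begin{equation}\label{m1}
\|\rho\|_\infty\le1+C\ep\Lambda\le2,\qquad\|u\|_\infty+\|\nabla u\|_2^2\le C\Lambda .
\end{equation}
\item {\bf Smoothness up to a small remainder.} For almost every $t\notin\Sigma_\Lambda$ and all $k\ge1$,
\begin{equation}\label{m2}
\begin{gathered}
\|\nabla^k(A,M)\|_2^2\le C_k\Lambda^{2k-1},\\
\|u-U\|_\infty+\|\nabla(u-U)\|_2^2+\|a-A\|_2^2\le C_k\Lambda(\ep\Lambda)^k .
\end{gathered}
\end{equation}
\item {\bf Effective flux and vorticity.} On each compact interval $J$ disjoint from $\Sigma_\Lambda$,
\begin{equation}\label{m3}
\nu\Div u-\ep^{-2}P(\rho),\ \operatorname{curl}u\ \in\ L^\infty(J;H^1)\cap L^2(J;W^{1,6}).
\end{equation}
\end{enumerate}
In particular, with $\Lambda=c/\ep$, the density and the velocity are bounded outside a compact set of times of measure at most $CE_0\ep$.
\end{Theorem}

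Let $\cL(\tau)=\exp(-\tau L)$, where $L(a,m)=(\Div m,\nabla a)$, be the acoustic group. Its scalar and vector components are $\cL^1$ and $\cL^2$. We call $t>0$ a \emph{regular time} of a field $v$ if $v\in L^4(J;H^1)$ for some neighbourhood $J$ of $t$.

\begin{Theorem}\label{main2}
Let $\ep_n\to0$, and let $(\rho^n,u^n)$ be weak solutions with Mach number $\ep_n$ and $E^n_{in}\le E_0$. After extraction of a subsequence, there are $v$ and $\cV\in L^\infty(0,\infty;(\operatorname{Ker}L)^\perp)$ with the following properties.
\begin{enumerate}
\item {\bf The limit.} $u^n\rightharpoonup v$ in $L^2_{loc}([0,\infty);H^1)$, and $v$ is a weak solution of \eqref{ins}. Its regular times form an open set of full measure.
\item {\bf Transfer of regularity.} Let $J$ be a compact interval of regular times of $v$. There is $\Lambda$ such that \eqref{m1}--\eqref{m3} hold on $J$ for all large $n$. In particular $\rho^n\le1+C\Lambda\ep_n$ on $J\times\T$. Moreover,
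\begin{equation}\label{conv}
\big\|u^n-v-\cL^2(t/\ep_n)\cV\big\|_{L^\infty(J;L^\infty\cap H^1)}+\big\|a^n-\cL^1(t/\ep_n)\cV\big\|_{L^\infty(J;L^2)}\to0 .
\end{equation}
\item {\bf Energy inequality.} Suppose that, for some $(a_0,u_0)\in L^2$,
\begin{equation}\label{data}
(a^n,m^n)(0)\to(a_0,u_0)\ \text{ in }\cD',\qquad E^n_{in}\to\tfrac12\|(a_0,u_0)\|_2^2 .
\end{equation}
Then $v(0)=\PP u_0$ and $\|v(t)\|_2^2+2\mu\int_0^t\|\nabla v\|_2^2\le\|\PP u_0\|_2^2$ for all $t$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Assume \eqref{data} with $\PP u_0\in H^{1/2}$. Let $v$ be the strong solution of \eqref{ins} with datum $\PP u_0$, and $T_0\le\infty$ its lifespan. On every compact $J\subset(0,T_0)$, the bounds \eqref{m1}--\eqref{m3} hold for all large $n$ with $\Lambda$ independent of $n$, and $\PP u^n\to v$ in $L^\infty(J;H^1)$. If $T_0=\infty$, then \eqref{m1}--\eqref{m2} hold in the same sense on $[t_0,\infty)$ for each $t_0>0$.
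\end{Corollary}

\begin{Remark}
In \cite{Li} the data satisfy $(a_0,u_0)\in B^{3/2}_{2,1}\times B^{1/2}_{2,1}$. In Corollary \ref{cor} the acoustic data $(a_0,\QQ u_0)$ are only in $L^2$, and the initial densities may be unbounded and may vanish on open sets. An initial layer must therefore be excluded. Theorems \ref{main1} and \ref{main2} also remove every assumption on $\PP u_0$ and $v$. Conversely, \eqref{m1} near a time $t$ forces $t$ to be regular for $v$, so the condition in Theorem \ref{main2}(2) cannot be dropped.
\end{Remark}

\begin{Remark}
If the solutions do not depend on $x_3$, every $t>0$ is regular for $v$. By compactness, for all $E_0$ and $t_0>0$ there is then $\ep_0$ such that every planar weak solution with $E_{in}\le E_0$ and $\ep\le\ep_0$ has $\rho\le2$ on $[t_0,\infty)$.
\end{Remark}

\begin{Remark}
The powers of $\Lambda$ are those of the incompressible estimates of Leray \cite{Le} and Foias, Guillop\'e and Temam \cite{FGT}. We do not prove that the exceptional set has measure zero for fixed $\ep$, and we obtain neither uniqueness nor a lower bound on $\rho$. Unlike \cite{Li}, we have no external force and the pressure is a power law.
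\end{Remark}

\section{Proof strategy and difficulties}\label{s3}

The quantity $N(t)$ plays the role of $\|\nabla v\|_2^2$ in Leray's proof. It measures frequencies below $1/\ep$ in $H^1$, and the rest of the solution only by its energy. The threshold $1/\ep$ is that of Danchin's hybrid spaces \cite{D1}. We use the relative energy of \cite{FJN}, but we compare the solution with its own low-frequency part, so no strong solution is needed. There are three difficulties.

First, the dissipation does not control $N$ directly. In acoustic variables the total energy is of order $1/\ep$, and all of it might sit where the density is large. We exclude this by an induction on the frequency $\kappa$, from the size of the torus to $1/\ep$. At each step a fixed number of acoustic periods is enough to bound the energy above frequency $\kappa$ by the recent dissipation. The result is a weak $L^1$ bound on $N$ with no loss in $\ep$. A bound $N\le\Lambda\ll1/\ep$ then persists for a time $c\Lambda^{-2}$.

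Second, smallness of $\ep N$ is an energy-level statement, and does not bound $\rho$. We approximate $u$ by fields $V_n$ that solve a Galerkin system in which the density is truncated at a level $K_n$. We estimate $V_n$ through the effective velocity and the material derivative, following Hoff \cite{Hoff} and Haspot \cite{Ha}. The pressure expels matter from $\{\rho>K_n\}$ at a high rate. This gains a power of $K_n$ at each step, and an iteration in the spirit of De Giorgi gives $V_n\to u$. The Galerkin cutoff has to be tied to the size of the error. It must be high enough for consistency, and low enough to withstand transport by the rough field $u-V_{n-1}$.

Third, acoustic waves on the torus do not disperse, and they contribute to $N$ at leading order. To continue the bound on $N$ through an interval of regularity of $v$ we use Schochet's filtering \cite{Sch}. We also use the observation of Danchin \cite{D1} and Masmoudi \cite{Ma} that resonant acoustic interactions are one-dimensional, and hence subcritical.

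\section{Full demonstration of Theorem \ref{main1}}\label{s4}

{\bf First step. The distribution of $N$.} The following bound is proved in Subsection \ref{s52}.

\begin{Proposition}\label{p1}
Under the assumptions of Theorem \ref{main1}, for $0<\Lambda\le1/\ep$,
\[
|\{t>0:N(t)>\Lambda\}|\le CE_0/\Lambda .
\]
\end{Proposition}

\noindent{\bf Second step. Propagation and smoothing.} The next statement is proved in Subsection \ref{s53}.

\begin{Proposition}\label{p2}
There are $\eta_1,c_1,c_2\in(0,1)$ such that, in acoustic variables, $\cN(t_0)\le\eta\le\eta_1$ implies
\[
\cN_k(t_0+t)\le C_k\,\eta\,t^{1-k}\qquad\text{for }0<t\le c_1\eta^{-2},\quad k\ge1 .
\]
If $\cN(t_0)\le c_2\ep$, then $\cN\le\ep$ on $[t_0,\infty)$.
\end{Proposition}

\noindent{\bf Third step. Regularity below the acoustic scale.} This is the subject of Section \ref{s6}.

\begin{Proposition}\label{p3}
There is $\eta_2>0$ with the following property. Suppose that, in acoustic variables, $\cN\le\eta_2$ on $[0,1]$. Put $I=(1/2,1)$ and $Z=u-\nu^{-1}\cB P(\rho)$. Then
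\[
\operatorname*{ess\,sup}_I\Big(\|u\|_\infty+\|\nabla u\|_4+\|\nabla Z\|_{H^{3/4}}+\int_{\rho>2}\rho^{4\gamma}\Big)+\|\nabla Z\|_{L^2(I;W^{1,4})}\le1 .
\]
Moreover $\cA u-\nabla P(\rho)=\rho W$, with $\sqrt\rho\,W\in L^\infty(I;L^2)$ and $W\in L^2(I;H^1)$.
\end{Proposition}

\noindent{\bf Fourth step. Pointwise bounds.}

\begin{Proposition}\label{p4}
Let $1\le\Lambda\le c/\ep$ and $\delta=c_1/(3\Lambda^2)$. If $N(t_0)\le\Lambda$, then \eqref{m1}--\eqref{m3} hold on $[t_0+\delta,t_0+3\delta]$.
\end{Proposition}

\begin{proof}
We use acoustic variables, with $t_0=0$, $\eta=\ep\Lambda$ and $\tau=c_1\eta^{-2}$. We write $O(\eta^\infty)$ for a quantity bounded by $C_k\eta^k$ for all $k$. By Proposition \ref{p2} and Agmon's inequality, on $[\tau/8,\tau]$,
\begin{equation}\label{sm}
\|\nabla^kX\|_2^2\le C_k\eta^{2k-1},\qquad\|X\|_{W^{1,\infty}}\lesssim\eta,\qquad\cE=O(\eta^\infty).
\end{equation}
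Proposition \ref{p3} applies on each unit subinterval. In what follows we work on $[\tau/4,\tau]$, and time norms are taken over intervals of length $1/2$.

The set $\{\rho<1/4\}$ has measure $O(\cE)$ and $w$ is bounded, so $\|w\|_2=O(\eta^\infty)$. Interpolation with the $W^{1,4}$ bound gives $\|w\|_\infty=O(\eta^\infty)$. Interpolating between $\int_{\rho>2}\rho^\gamma\lesssim\cE$ and $\int_{\rho>2}\rho^{4\gamma}\le1$ gives $\|P(\rho)-P(r)\|_2=O(\eta^\infty)$. Hence
\[
\widetilde Z=w-\nu^{-1}\cB(P(\rho)-P(r))
\]
is $O(\eta^\infty)$ in $L^\infty L^2$. Its gradient is bounded in $L^\infty H^{3/4}\cap L^2W^{1,4}$, so $\nabla\widetilde Z=O(\eta^\infty)$ in $L^\infty L^2\cap L^2L^\infty$. In particular $\|\nabla w\|_2=O(\eta^\infty)$. Scaling back, we obtain \eqref{m2} and the velocity bounds in \eqref{m1}.

The effective flux $F=\nu\Div u-P(\rho)+P(1)$ satisfies
\[
F=\nu\Div\widetilde Z+\nu\Div U-P(r)+P(1)-S(P(\rho)-P(r)),
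\]
so $\|F\|_{L^2L^\infty}\lesssim\eta$. Let $q$ and $\psi$ solve
\[
\nu q'=-q\,(P(q)-P(1)),\quad q(\tau/4)=q_0>1,\qquad\nu\psi'=-\psi+\|F\|_\infty,\quad\psi(\tau/4)=0,
\]
and put $\ell=q\exp\psi$. Since $P(\ell)\ge P(q)+\psi$, we have $\nu\ell'/\ell\ge\|F\|_\infty-P(\ell)+P(1)$. By \eqref{ren},
\[
\ddt\int(\rho-\ell)_+=-\int_{\rho>\ell}(\ell\Div u+\ell')\le0 .
\]
Letting $q_0\to\infty$, we find
\[
\rho\le\Big(1-\exp\frac{\tau/4-t}{\nu}\Big)^{-1/\gamma}\exp\psi(t)\le1+C\eta\qquad\text{on }[\tau/3,\tau].
\]
This completes \eqref{m1}. Now $\nabla F-\mu\operatorname{curl}\operatorname{curl}u=\rho W\in L^\infty L^2\cap L^2L^6$, which gives \eqref{m3}.
\end{proof}

\noindent{\bf Fifth step. End of the proof.} Let $\delta$ be as in Proposition \ref{p4}, and $J_i=[i\delta,(i+1)\delta]$. Let $\Sigma_\Lambda$ be the union of $J_0$, $J_1$ and those $J_i$ for which $N>\Lambda$ throughout $J_{i-2}$. Proposition \ref{p4} applies on all other $J_i$. By Proposition \ref{p1}, the number of intervals in $\Sigma_\Lambda$ is at most $2+CE_0/(\Lambda\delta)\lesssim E_0\Lambda$. The same proposition gives a time $t\le CE_0$ with $N(t)\le c_2$. By Proposition \ref{p2}, $N\le1$ from then on. Hence $\Sigma_\Lambda\subset[0,CE_0]$. \qed

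\section{The estimates for $N_\kappa$}\label{s5}

\subsection{Energy inequalities for the rescaled system}

Let $(\rho,u)$ be a weak solution of \eqref{res}. In this subsection we assume $\cN\le\eta_0$, where $\eta_0$ is a small constant independent of $k$. Since $X$ has mean zero and frequencies at most $2$,
\begin{equation}\label{b1}
\|(X,U)\|_{W^{2,\infty}}\lesssim\cN^{1/2},\qquad\|(\rho-r)\one_{\rho\le2}\|_2^2+\int_{\rho>2}\rho^\gamma\approx\int H(\rho|r)\le\cE .
\end{equation}
As $m-M=\rho w+(\rho-r)U$, this gives
\begin{equation}\label{b2}
\|(\rho-r,\ \rho w,\ m-M)\|_{L^1+L^2}\lesssim\cE^{1/2}.
\end{equation}
Both $\int_{\rho>2}\rho^{3/2}$ and $|\{\rho<1/4\}|$ are $O(\eta_0)$, and $H^1\subset L^6$. Therefore
\begin{equation}\label{poi}
\int\rho|z|^2\lesssim\|z\|_{H^1}^2\lesssim\int\min(\rho,1)|z|^2+\|\nabla z\|_2^2\qquad(z\in H^1).
\end{equation}
Since $S_{1/2}(m-M)=0$, we have $S_{1/2}w=-S_{1/2}\big((\rho-r)U+Aw+(\rho-r)w\big)$. Also $\|(\rho-r)w\|_1\lesssim\cE^{1/2}\|w\|_{H^1}$ and $\|(1-S_{1/2})w\|_2\lesssim\|\nabla w\|_2$. After absorbing the small terms,
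\begin{equation}\label{poiw}
\|w\|_{H^1}\lesssim\|\nabla w\|_2+(\cN\cE)^{1/2}.
\end{equation}

Introduce the tensors
\[
\cT=\rho u\otimes u+(\gamma-1)H(\rho)I,\qquad\cT_1=rU\otimes U+(\gamma-1)H(r)I,\qquad\cT_0(X)=M\otimes M+\tfrac{\gamma-1}2A^2I .
\]
We have $au-AU=(\rho-r)U+Aw+(\rho-r)w$ and
\[
\cT-\cT_1=\rho(w\otimes w+w\otimes U+U\otimes w)+(\rho-r)U\otimes U+(\gamma-1)\big(H'(r)(\rho-r)+H(\rho|r)\big)I .
\]
Moreover, $\cT_1$ and $AU$ are smooth functions of $X$ that vanish to second order at $0$. By the bounds above and the Moser and Bernstein inequalities, for $k\ge1$,
\begin{equation}\label{nl}
\|(\cT-\cT_1,\ au-AU)\|_{L^1+L^2}\lesssim(\cN\cD)^{1/2},\qquad\|\nabla^k(\cT_1,AU)\|_{H^3}\le C_k\|X\|_\infty\|\nabla^kX\|_2 .
\end{equation}

\begin{Lemma}\label{l1}
On any time interval where $\cN\le\eta_0$, there are functionals $\cH\approx\cE$ and $\mathcal J_k\approx\|\nabla^kX\|_2^2$ such that, for $k\ge1$,
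\begin{equation}\label{hi}
\cH'+c\,\cE+(\sigma-\tfrac12)\,\fa(w,w)\le C_k\|X\|_\infty^2\|\nabla^kX\|_2^2 .
\end{equation}
If $\sigma=1$, then also
\begin{align}
\mathcal J_k'+c\|\nabla^{k+1}X\|_2^2&\le C_k\big(\|X\|_\infty^2\|\nabla^kX\|_2^2+\cN\cD\big),\label{lo}\\
\mathcal J_1'+c\|\nabla^2X\|_2^2&\le2\int S\Div\cT_0(X)\cdot\Delta M+C\cN\cD .\label{lo1}
\end{align}
\end{Lemma}

\begin{proof}
Let $G_1=\Div\cT_1+\sigma\cA(AU)$ and $G_2=\Div(\cT-\cT_1)+\sigma\cA(au-AU)$. Since $P(\rho)=P(1)+a+(\gamma-1)H(\rho)$ and $u=m-au$,
\begin{equation}\label{eqX}
\p_tA+\Div M=0,\qquad\p_tM+\nabla A-\sigma\cA M=-S(G_1+G_2).
\end{equation}

\emph{Low frequencies.} Let $\sigma=1$, and set $\mathcal J_k=\|\nabla^kX\|_2^2+2\theta\int\nabla^kM\cdot\nabla^k\nabla A$ with $\theta>0$ small. This is the usual functional for partially dissipative systems. The cross term produces $-2\theta\|\nabla^{k+1}A\|_2^2$, and the frequencies are bounded, so
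\[
\mathcal J_k'+c\|\nabla^{k+1}X\|_2^2\le-2\int\nabla^kS(G_1+G_2)\cdot\nabla^k(M+\theta\nabla A).
\]
One integration by parts and \eqref{nl} give \eqref{lo}. For \eqref{lo1}, note that by Agmon's inequality
\[
\|\nabla G_1\|_2+\|G_1-\Div\cT_0(X)\|_2\lesssim\|X\|_\infty\|\nabla^2X\|_2+\|X\|_\infty^2\|\nabla X\|_2\lesssim\cN^{1/2}\|\nabla^2X\|_2 .
\]
The corresponding terms are absorbed on the left.

\emph{Relative energy.} We have $\p_tr+\Div(rU)=0$. By \eqref{eqX},
\[
\cR:=\p_tU+U\cdot\nabla U+\nabla H'(r)-\frac\sigma r\cA U=\frac{(1-S)G_1-SG_2}{r}.
\]
The multiplier $1-S$ vanishes near the origin, so \eqref{nl} gives, for every $k\ge1$,
\begin{equation}\label{R}
\|\cR\|:=\|\cR\|_2+\|\cR\|_\infty\le C_k\|X\|_\infty\|\nabla^kX\|_2+C(\cN\cD)^{1/2}.
\end{equation}
Put $\cF=-\rho\cR-\rho w\cdot\nabla U-\sigma(\rho-r)r^{-1}\cA U$. By \eqref{b1} and \eqref{poi},
\[
\|\cF\|_{H^{-1}}+\|(\rho-r)\nabla H'(r)\|_{H^{-1}}\lesssim\|\cR\|+(\cN\cE)^{1/2}.
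\]
Combining \eqref{id1} for $V=U$ with the continuity equations for $\rho$ and $r$, we obtain
\begin{equation}\label{re}
\cE'+\sigma\fa(w,w)\le\int\cF\cdot w-(\gamma-1)\int H(\rho|r)\Div U\le C\|\cR\|\cD^{1/2}+C\cN^{1/2}\cD .
\end{equation}

\emph{Damping of the density.} Let $\beta=T_2(\rho)$, $\varphi=\cB\beta$ and $\Phi=\int\rho w\cdot\varphi$. Since
\[
\Div\varphi=(1-S)\beta=\beta-r+S(\rho-\beta),\qquad\|\rho-\beta\|_1\lesssim\cE,
\]
we have $\|\varphi\|_{W^{1,q}}\lesssim\cE^{1/q}$ for each fixed $q\in[2,\infty)$. In particular $|\Phi|\lesssim\cE$. By \eqref{id2},
\[
\Phi'=\int(P(\rho)-P(r))\Div\varphi+\int\rho w\cdot D_t\varphi-\sigma\fa(w,\varphi)+\int\big(\cF+(\rho-r)\nabla H'(r)\big)\cdot\varphi .
\]
The first term is at least $c\int H(\rho|r)-C\cE^{3/2}$. For the second, \eqref{ren} gives
\[
D_t\varphi=(U+w)\cdot\nabla\varphi-\cB\Div\big(\beta w+(\beta-r)U+M\big)+\cB\big((\beta-\rho T_2'(\rho))\Div u\big).
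\]
Here $(1-S)M=S(m-M)$ is controlled by \eqref{b2}, and $\beta-\rho T_2'(\rho)$ is bounded and supported in $\{\rho>2\}$. Hence $\|D_t\varphi\|_q\lesssim\|w\|_{H^1}+\cE^{1/q}$ for fixed $q\in[2,6)$. We use $q=2$ against $\beta w$. Against $(\rho-\beta)w$ we use the exponent $q_1$ defined by
\begin{equation}\label{q1}
\frac1{q_1}+\frac1{\gamma_*}+\frac16=1,
\end{equation}
which lies in $[3,6)$ because $\gamma>3/2$. As $\|\rho-\beta\|_{\gamma_*}\lesssim\cE^{1/\gamma_*}$, we get
\[
\Big|\int\rho w\cdot D_t\varphi\Big|\lesssim\|w\|_{H^1}\big(\|w\|_{H^1}+\cE^{1/2}\big).
\]
The kinetic part of $\cE$ is bounded by \eqref{poi} and \eqref{poiw}. Altogether,
\[
\Phi'\ge c\,\cE-C\|\nabla w\|_2^2-C\|\cR\|^2 .
\]
Set $\cH=\cE-\theta\Phi$. Choose $\theta$ small, and then $\eta_0$ small. The last inequality, \eqref{re} and \eqref{R} give \eqref{hi}.
\end{proof}

\subsection{The proof of Proposition \ref{p1}}\label{s52}

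We first record three facts about \eqref{res}, valid where $\cN$ is small enough.

\emph{(i) Damping.} From \eqref{nl} and $\|\nabla w\|_2\lesssim\|\nabla u\|_2+\cN^{1/2}$,
\begin{equation}\label{nl2}
\|\nabla S(au)\|_2+\|\nabla S\cT\|_2\lesssim\cN+\cN^{1/2}\|\nabla u\|_2 .
\end{equation}
Since $U=Su+S(au)-AU$, it follows that $\|\nabla w\|_2\lesssim\|\nabla u\|_2+\cN$. Then \eqref{hi} gives
\begin{equation}\label{damp}
\cH'+c\,\cH\le C\|\nabla u\|_2^2+C\cN^2 .
\end{equation}

\emph{(ii) One frequency shell.} Let $\Delta_\kappa=S_\kappa-S_{\kappa/2}$ and $(\alpha,z)=\Delta_1(a,m)$. Then $\p_t\alpha=-\Div z$ and $\p_tz+\nabla\alpha=h:=\Delta_1(\sigma\cA u-\Div\cT)$. On $[t-1,t]$, the first equation bounds the time oscillation of $\alpha$ in $L^2$ by $C\int\|z\|_2$. Testing the second equation with a bump function of time bounds an average of $\alpha$ by $C\int(\|z\|_2+\|h\|_2)$, since the frequencies are of order one. The second equation then bounds the oscillation of $z$. As $z=\Delta_1u+\Delta_1(au)$, \eqref{nl2} yields
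\begin{equation}\label{shell}
\|\nabla\Delta_1(a,m)(t)\|_2^2\lesssim\int_{t-1}^t\|\nabla\Delta_1u\|_2^2+\cN^2+\cN\|\nabla u\|_2^2 .
\end{equation}

\emph{(iii) Doubling the frequency.} By \eqref{b2}, $S_2(a,m)-X=S_2(\rho-r,m-M)$ is $O(\cE^{1/2})$ in $H^2$. So the pair $(\tilde r,\widetilde U)$ built from $S_2$ differs from $(r,U)$ by $O(\cE^{1/2})$ in $L^2\cap L^\infty$. Also $H(\rho|\tilde r)\lesssim H(\rho|r)+|r-\tilde r|^2$. In the original variables,
\begin{equation}\label{dbl}
N_{2\kappa}\le CN_\kappa\qquad\text{whenever }\ep^2\kappa N_\kappa\le c .
\end{equation}

Return to the original variables. Let $\kappa$ range over the numbers $2^{-j}/\ep$ in $[\kappa_*,1/\ep]$, where $\kappa_*$ is the one in $(\kappa_b/2,\kappa_b]$. The operator $S_{\kappa_*}$ keeps only the mean, so $N_{\kappa_*}=\kappa_*^2E$. At this frequency $\cN=\cE\lesssim\ep^2E_0$ is small. Integrating \eqref{damp} and scaling back,
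\[
\int_0^\infty E\,dt\lesssim\ep E_0+\int_0^\infty\|\nabla u\|_2^2\,dt\lesssim E_0 .
\]

Let $T,B\ge1$ be constants to be chosen. For $t\ge T\ep/\kappa_*$ put $I_\kappa=[t-T\ep/\kappa,t]$ and
\[
\Gamma(t)=\kappa_*^2E\Big(t-\frac{T\ep}{\kappa_*}\Big)+\sup_{0<h\le t}\frac1h\int_{t-h}^t\|\nabla u\|_2^2+\sum_{\kappa>\kappa_*}\frac\kappa\ep\int_{I_{\kappa/2}}\|\nabla\Delta_\kappa u\|_2^2 .
\]
The first and third terms have $L^1$ norm $O(TE_0)$, the third by Fubini's theorem and almost orthogonality. With the Hardy--Littlewood inequality,
\begin{equation}\label{wk}
|\{\Gamma>\Lambda\}|\le CTE_0/\Lambda\qquad(\Lambda>0).
\end{equation}

Fix $t$ with $\ep\Gamma(t)\le c_0$. We claim that $N_\kappa\le B\Gamma(t)$ on $I_\kappa$ for every $\kappa$. This holds for $\kappa_*$ because $E$ is nonincreasing. Assume it for all frequencies up to $\kappa/2$, and rescale at frequency $\kappa$. The interval $I_{\kappa/2}$ becomes an interval of length $2T$, whose second half is $I_\kappa$. Put $g=\ep^2\kappa\Gamma(t)\le c_0$. On that interval $\cN\le CBg$ by \eqref{dbl}, and $\int\|\nabla u\|_2^2\le2Tg$. On its second half, \eqref{damp} gives
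\[
\cE\le C\big(B\exp(-cT)+T+B^2c_0\big)g .
\]
In the original variables, \eqref{shell} gives on $I_\kappa$
\[
\|\nabla\Delta_\kappa(a,m)\|_2^2\lesssim\frac\kappa\ep\int_{I_{\kappa/2}}\|\nabla\Delta_\kappa u\|_2^2+B(B+T)\ep^2\kappa\,\Gamma(t)^2 .
\]
The same bound holds for each lower shell, on a larger interval. We sum over the shells, noting that the last terms form a geometric series. This gives, on $I_\kappa$,
\[
N_\kappa\le C\big(B\exp(-cT)+T+B(B+T)c_0\big)\Gamma(t).
\]
Choose $T$ large, then $B$ large, then $c_0$ small. The claim follows.

In particular $N(t)\le B\Gamma(t)$ whenever $\ep\Gamma(t)\le c_0$. For $\Lambda\le1/\ep$, \eqref{wk} now gives $|\{N>\Lambda\}|\lesssim\ep+E_0/\Lambda\lesssim E_0/\Lambda$. \qed

\subsection{The proof of Proposition \ref{p2}}\label{s53}

Here $\sigma=1$. Take $t_0=0$ and $\Psi_k=\mathcal J_k+B_k\cH$ with $B_k$ large. Then $\Psi_k$ is comparable to $\cN_k$. By \eqref{hi} and \eqref{lo}, as long as $\cN\le\eta_0$,
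\begin{equation}\label{psi}
\Psi_k'+c_k\big(\cN_{k+1}+\|\nabla w\|_2^2\big)\le C_k\|X\|_\infty^2\Psi_k .
\end{equation}
Since $\|X\|_\infty^2\lesssim(\cN\cN_2)^{1/2}$, we get
\begin{equation}\label{cub}
\Psi_1'+c\big(\cN_2+\|\nabla w\|_2^2\big)\le C\Psi_1^3 .
\end{equation}
A continuity argument gives $\sup\cN+\int\cN_2\lesssim\eta$ on $[0,c_1\eta^{-2}]$. Hence $\int\|X\|_\infty^2\lesssim1$ there. Multiply \eqref{psi} by $t^{k-1}$ and apply Gronwall's lemma. Induction on $k$ gives
\[
\sup t^{k-1}\cN_k+\int t^{k-1}\cN_{k+1}\,dt\le C_k\eta .
\]
Finally, Poincar\'e's inequality on $\ep^{-1}\T$ gives $\|X\|_\infty^2\lesssim\ep^{-1}\cN_2$. So by \eqref{psi}, $\Psi_1$ is nonincreasing once $\Psi_1\le c\ep$. \qed

\section{The proof of Proposition \ref{p3}}\label{s6}

We work in acoustic variables and assume $\cN\le\eta$ on $[0,1]$. By \eqref{hi} and \eqref{poiw},
\begin{equation}\label{start}
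\int_0^1\|u-U\|_{H^1}^2+\|\nabla u\|_2^2\lesssim\eta .
\end{equation}
In this section $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in the solution, the torus and the index $n$ below. The letter $w$ is redefined below.

\subsection{The iteration scheme}

Put
\[
e_0=\eta^{1/2},\qquad K_n=e_n^{-1/Q},\qquad e_{n+1}=K_n^{-1/4}e_n .
\]
The proof involves finitely many factors $K_n^{C}e_n^{\alpha}$, with exponents $C$ and $\alpha>0$ that depend only on $\gamma$. We fix $Q=Q(\gamma)$ so large that each of them is at most $K_n^{-2}$. For small $\eta$ we have $8K_n\le K_{n+1}\le K_n^2$ and $\sum_nK_n^{-1/4}=o(1)$.

At stage $n$ we drop the index and write
\[
\vr=T_K(\rho),\qquad p=P(\vr)-P(1),\qquad y(t)=\int_{\rho>K}\rho^\gamma,\qquad\Xi=e^{-3/4}.
\]
Let $\Pi$ be the projection onto the Fourier modes with $\max_h|\xi_h|\le\Xi$. By \eqref{ren},
\[
\p_t\vr+\Div(\vr u)=\beta_1\Div u,\qquad\p_tp+\Div(pu)=\beta_2\Div u,
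\]
where $0\le\beta_1\le\vr\one_{\rho>K}$ and $|\beta_2|\lesssim1+\vr^\gamma$.

On an interval $I_n=(s_n,1)$ we define
\[
V=Z+\nu^{-1}\cB p,\qquad w=u-V,
\]
where $Z$ and $W$ take values in the range of $\Pi$ and solve
\begin{equation}\label{gal}
\Pi(\vr W)=\cA Z-\nabla Sp,\qquad\p_tZ=W-\Pi f,
\end{equation}
\[
f=V\cdot\nabla Z+\nu^{-1}\big(V\cdot\nabla\cB p-\cB\Div(pV)\big)+\nu^{-1}\cB(\beta_2\Div u).
\]
A nonzero trigonometric polynomial cannot vanish on a set of positive measure. So the matrix $\Pi\vr\Pi$ is positive definite; it is also absolutely continuous in time. Thus \eqref{gal} is a Carath\'eodory differential equation for $Z$, and $W$ is absolutely continuous. Since $\cA\cB p=\nu\nabla(1-S)p$, the definitions give
\begin{equation}\label{eqV}
\cA V-\nabla p=\Pi(\vr W),\qquad D_tV=W+(1-\Pi)f-\nu^{-1}\cB\Div(pw)+w\cdot\nabla V .
\end{equation}
Write $\langle Z\rangle$ for the mean of $Z$, and set
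\[
Y=Y_n=\int\vr|W|^2+\|\nabla Z\|_2^2+|\langle Z\rangle|^2 .
\]

We construct ordinary times $s_0<1/4$ and $s_{n+1}\in(s_n,s_n+K_n^{-1/4})$, so that $s_n<1/2$, together with initial values $Z(s_n)$, such that the following hold.
\begin{itemize}
\item[(A$_n$)] $y\le Ke$ almost everywhere on $I_n$, $\|y\|_{L^2(I_n)}\le e$, and $y(s_n)\le e$.
\item[(B$_n$)] On $I_n$ we have $u=\bar u+\bar w$, where
\[
\|\bar u\|_\infty+\|\nabla\bar u\|_2+\|\nabla\bar u\|_4\le1,\qquad\operatorname*{ess\,sup}_{I_n}\int\rho|\bar w|^2+\int_{I_n}\|\bar w\|_{H^1}^2\le Ke .
\]
\item[(C$_n$)] $\int\rho|w|^2\le e$ at time $s_n$. Moreover $Y_0(s_0)=o(1)$, and $Y_n(s_n)\le Y_{n-1}(s_n)+K_{n-1}^{-1}$ if $n\ge1$.
\end{itemize}

For $n=0$, (A$_0$) follows from \eqref{b1}, and (B$_0$) holds with $\bar u=U$ by \eqref{start}. At an ordinary time $s_0<1/4$, let $z=\Pi z$ solve
\[
\Pi(\vr z)-\cA z=\cA\Pi U-\nabla Sp .
\]
This problem is coercive in $H^1$ by \eqref{poi}. Take $Z(s_0)=\Pi U+z$, so that $W(s_0)=z$. We have $\|P(\vr)-P(r)\|_2\lesssim K^\gamma\eta^{1/2}$ and $\|\nabla P(r)\|_2\lesssim\eta^{1/2}$. Hence $z$, $\cB p$ and $(1-\Pi)U$ are $O(K^\gamma\eta^{1/2})$ in $H^1$. So $Y+\int\rho|w|^2\lesssim K^{2\gamma}e^2$ at $s_0$, which gives (C$_0$).

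From now on we assume the hypotheses for all indices up to $n$, and prove them for $n+1$.

\subsection{Bounds for the approximate velocity}

Define $q_2<\infty$ by $1/q_2+1/\gamma_*=2/3$, and let $q_0=\max(12,q_2)$. By (A$_0$), \dots, (A$_n$), on $I_n$,
\begin{equation}\label{Lq}
\int_{\rho>2}\vr^{\gamma q_0}\lesssim K_0^{\gamma q_0}\eta+\sum_{j\le n}K_j^{2\gamma q_0+1}e_j=o(1).
\end{equation}
So $P(\vr)-P(r)=o(1)$ in $L^2\cap L^{q_0}$. Also $P(r)-P(1)=o(1)$ in $L^6\cap L^\infty$, and its gradient is $o(1)$ in $L^2\cap L^\infty$. Therefore
\begin{equation}\label{pb}
\|p\|_6+\|Sp\|_\infty+\|\nabla Sp\|_{H^2}+\|(1-S)p\|_2+\|\cB p\|_{H^1\cap W^{1,q_0}}=o(1).
\end{equation}
For $z\in H^1$, H\"older's inequality gives
\begin{equation}\label{mult}
\|\vr z\|_2+\|\vr z\|_4\lesssim\|z\|_{H^1},\qquad\|\rho\one_{\rho>K}z\|_{6/5}\le y^{2/3}\|z\|_6 .
\end{equation}

By \eqref{Lq}, $\vr W$ is $O(Y^{1/2})$ in $L^2+L^{12/7}\subset H^{-1/4}$. The first equation of \eqref{gal} then gives
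\begin{equation}\label{ell}
\begin{gathered}
\|\nabla Z\|_{H^{3/4}}+\|V\|_\infty+\|\nabla V\|_2+\|\nabla V\|_4\lesssim Y^{1/2}+o(1),\\
\|\nabla^2Z\|_2+\|\nabla^2Z\|_4+\|\nabla Z\|_\infty\lesssim\|W\|_{H^1}+o(1).
\end{gathered}
\end{equation}

Suppose that $Y\le\delta_0$, a small constant, and put $h=\|\nabla u\|_2+K^\gamma\|\bar w\|_{H^1}+o(1)$. By (B$_n$) and \eqref{Lq}, $\|\beta_2\Div u\|_2\lesssim h$. Writing $pu=(Sp)\bar u+((1-S)p)\bar u+p\bar w$ and using \eqref{pb}, we also get $\|S\p_tp\|_2\lesssim h$. By Lemma \ref{lcm}, the gradient of the commutator in $f$ is bounded in $L^2$ by $C\|\nabla V\|_3\|p\|_6=o(1)$. Thus
\begin{equation}\label{fb}
\|\nabla f\|_2\lesssim(Y^{1/2}+o(1))\|W\|_{H^1}+h,\qquad|\langle f\rangle|=|\langle V\Div V\rangle|\lesssim Y^{1/2}+o(1).
\end{equation}

Differentiate the first equation of \eqref{gal} in time and test with $W$:
\[
\frac12\ddt\int\vr|W|^2+\fa(W,W)=\fa(f,W)+\int S\p_tp\,\Div W-\frac12\int\big(\vr u\cdot\nabla|W|^2+\beta_1|W|^2\Div u\big).
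\]
We split $u=\bar u+\bar w$ in the last integral. The contribution of $\bar u$ is bounded by
\[
C\|\vr W\|_2\|\nabla W\|_2+CKy^{1/6}\|W\|_6^2\le CY^{1/2}\|W\|_{H^1}+o(1)\|W\|_{H^1}^2 .
\]
For $\bar w$ we use Bernstein's inequality $\|W\|_\infty\lesssim\Xi^{1/2}\|W\|_{H^1}$. Its contribution is bounded by
\[
CK(e\,\Xi)^{1/2}\|W\|_{H^1}^2+C(K\Xi)^{1/2}\|\nabla\bar w\|_2\,Y^{1/2}\|W\|_{H^1},
\]
and $K(e\,\Xi)^{1/2}=Ke^{1/8}=o(1)$. The other two terms in $Y$ are estimated directly from $\p_tZ=W-\Pi f$ and \eqref{fb}. Since $\|W\|_{H^1}^2\lesssim Y+\|\nabla W\|_2^2$ by \eqref{poi}, we arrive at
\begin{equation}\label{Y}
Y'+c\|W\|_{H^1}^2\le CY+C\|\nabla u\|_2^2+o(1)+CK^{2\gamma}\Xi\|\bar w\|_{H^1}^2 .
\end{equation}
The integral of the last term over $I_n$ is at most $CK^{2\gamma+1}e^{1/4}\le K^{-1}$.

Inequality \eqref{Y} holds at every stage $j\le n$. Consider the function equal to $Y_j$ on $[s_j,s_{j+1})$ for $j<n$, and to $Y_n$ after $s_n$. By (C$_j$), its upward jumps add up to $o(1)$. Gronwall's lemma and \eqref{start} show that it stays $o(1)$. Hence $Y$ never reaches $\delta_0$, the solution exists on all of $I_n$, and
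\begin{equation}\label{Vb}
\sup_{I_n}Y+\int_{I_n}\|W\|_{H^1}^2+\|\nabla f\|_2^2+\|\nabla Z\|_\infty^2=o(1).
\end{equation}

\subsection{The relative energy and the pressure}

By \eqref{eqV}, $\cA V-\nabla p-\rho D_tV=\cF-\rho w\cdot\nabla Z$, where now
\[
\cF=-(1-\Pi)(\vr W)-(\rho-\vr)W-\rho(1-\Pi)f+\nu^{-1}\rho\big(\cB\Div(pw)-w\cdot\nabla\cB p\big).
\]
We split $\rho=\vr+(\rho-\vr)$ and use \eqref{mult}. In $H^{-1}$, the first three terms are bounded by $C(K\Xi^{-1}+y^{2/3})(\|W\|_{H^1}+\|\nabla f\|_2)$. The last is bounded by
\[
C\big(\|p\|_6+K^\gamma y^{2/3}+\|\nabla\cB p\|_3+y^{1/\gamma_*}\|\nabla\cB p\|_{q_2}\big)\|w\|_{H^1}.
\]
Since $K\Xi^{-1}+y^{2/3}\lesssim Ke^{2/3}$, \eqref{Vb} gives
\begin{equation}\label{Fb}
\|\cF\|_{H^{-1}}\le o(1)\|w\|_{H^1}+\zeta(t),\qquad\int_{I_n}\zeta^2\le e .
\end{equation}

Define
\[
H_K(\rho)=\rho\int_0^\rho\frac{P(s)-P(T_K(s))}{s^2}\,ds,\qquad\text{so that}\quad\rho^\gamma\one_{\rho>4K}\lesssim H_K(\rho)\lesssim\rho^\gamma\one_{\rho>K}.
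\]
The function $H-H_K$ is affine for $\rho\ge2K$, and \eqref{ren} gives $\ddt\int(H-H_K)(\rho)=-\int p\Div u$. Subtracting this from \eqref{id1},
\[
\ddt\int\Big(\frac12\rho|w|^2+H_K(\rho)\Big)+\fa(w,w)\le\int(\cF-\rho w\cdot\nabla Z)\cdot w-\int(P(\rho)-P(\vr))\Div V .
\]
The function $P(\rho)-P(\vr)$ is nonnegative and supported in $\{\rho>K\}$. On that set $\Div\cB p=p-Sp\ge0$. So the last term is at most $Cy\|\nabla Z\|_\infty$, whose time integral is $O(e)$ by (A$_n$) and \eqref{Vb}. Using \eqref{Fb}, \eqref{poi}, (C$_n$) and Gronwall's lemma, we obtain
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{I_n}\Big(\int\rho|w|^2+\int_{\rho>4K}\rho^\gamma\Big)+\int_{I_n}\|w\|_{H^1}^2\lesssim e .
\end{equation}

We now gain a power of $K$. Let $\beta=\beta(\rho)\in[0,1]$ be smooth, equal to $0$ for $\rho\le4K$ and to $1$ for $\rho\ge8K$, with $|\rho\beta'|\lesssim1$. By \eqref{en}, the set $\{\rho>4K\}$ has measure $O(\omega)$, where $\omega=eK^{-\gamma}$. So $\varphi=\cB\beta$ satisfies $\|\varphi\|_{W^{1,q}}\lesssim\omega^{1/q}$ for fixed $q\in[2,\infty)$. By \eqref{id2},
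\begin{equation}\label{pr}
\int(P(\rho)-P(\vr))(\beta-S\beta)=\ddt\int\rho w\cdot\varphi-\int\rho w\cdot D_t\varphi+\fa(w,\varphi)-\int(\cF-\rho w\cdot\nabla Z)\cdot\varphi .
\end{equation}
The left side is at least $c\int_{\rho>8K}\rho^\gamma-Cy\omega$. By \eqref{Vb}, \eqref{Fb} and \eqref{en}, the first, third and fourth terms on the right have time integrals $O((e\omega)^{1/2})$. For the second, insert $u=V+w$ in
\[
D_t\varphi=u\cdot\nabla\varphi-\cB\Div(\beta u)+\cB\big((\beta-\rho\beta')\Div u\big).
\]
For $q\in\{2,q_1\}$, with $q_1$ as in \eqref{q1}, the operator $\cB$ maps $L^{3q/(q+3)}$ to $L^q$. Since $\|V\|_\infty+\|\nabla V\|_3\lesssim1$,
\[
\|D_t\varphi\|_q\lesssim\omega^{1/q}+\omega^{1/q-1/6}\|w\|_{H^1}.
\]
Consequently
\begin{align*}
\Big|\int\rho w\cdot D_t\varphi\Big|&\le\|\vr w\|_2\|D_t\varphi\|_2+y^{1/\gamma_*}\|w\|_6\|D_t\varphi\|_{q_1}\\
&\lesssim\big(\omega^{1/2}+(Ke)^{5/6}\big)\|w\|_{H^1}+(Ke)^{1/3}\|w\|_{H^1}^2 .
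\end{align*}
Integrating \eqref{pr} over $I_n$, we conclude that
\begin{equation}\label{gain}
\int_{I_n}\int_{\rho>8K}\rho^\gamma\lesssim(e\omega)^{1/2}+Ke^{4/3}\lesssim eK^{-3/4}.
\end{equation}

\subsection{The next stage, and the limit}

A subscript $+$ refers to stage $n+1$. Recall that $e_+=eK^{-1/4}$ and $K_+\ge8K$. By \eqref{en} and \eqref{gain}, $y_+\lesssim e$ and $\|y_+\|_{L^2(I_n)}\lesssim eK^{-3/8}$. By \eqref{Vb}, \eqref{en} and \eqref{gain}, there is an ordinary time $s_+\in(s_n,s_n+K^{-1/4})$ at which $y\le Ke$ and
\[
y_+\lesssim eK^{-1/2},\qquad\|w\|_{H^1}^2\lesssim eK^{1/4},\qquad\|W\|_{H^1}^2\lesssim K^{1/4}.
\]
Since $K$ is large, (A$_{n+1}$) holds. So does (B$_{n+1}$), with $\bar u=V$ and $\bar w=w$, by \eqref{ell}, \eqref{Vb} and \eqref{en}.

It remains to choose $Z_+(s_+)$. At time $s_+$, put
\[
G=\Pi_+(\vr_+W)-\Pi(\vr W)+\nabla S(p_+-p).
\]
As $0\le\vr_+-\vr\le\rho\one_{\rho>K}$, we have $\|G\|_{H^{-1}}\lesssim(\Xi^{-1}+y^{2/3})\|W\|_{H^1}+y\lesssim e^{1/2}$. Let $z=\Pi_+z$ solve
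\[
K\,\Pi_+(\vr_+z)-\cA z=\cA\Pi_+w-G .
\]
Testing with $z$ and using \eqref{poi},
\[
K\int\vr_+|z|^2+\|z\|_{H^1}^2\lesssim eK^{1/4}.
\]
Set $Z_+=Z+\Pi_+w+z$. Then the first equation of \eqref{gal} at stage $n+1$ holds with $W_+=W+Kz$. Hence
\[
Y_+\le Y+Cy^{2/3}\|W\|_{H^1}^2+CKe^{1/2}\le Y+K^{-1}.
\]
The new error is $w_+=(1-\Pi_+)w-z-\nu^{-1}\cB(p_+-p)$, and $\|p_+-p\|_q\lesssim K_+^\gamma y^{1/q}$. Since $\cB$ maps $L^{6/5}$ to $L^2$ and $L^2$ to $L^6$,
\begin{align*}
\int\vr_+|w_+|^2&\lesssim K_+\Xi_+^{-2}eK^{1/4}+eK^{-3/4}+K_+^{2\gamma+1}y^{5/3},\\
\int(\rho-\vr_+)|w_+|^2&\lesssim y^{2/3}\big(eK^{1/4}+K_+^{2\gamma}y\big).
\end{align*}
Both are $O(eK^{-3/4})$, so their sum is at most $e_+$. This proves (C$_{n+1}$) and closes the induction.

We now let $n\to\infty$ on $I=(1/2,1)$. By \eqref{en}, $V_n\to u$ in $L^2(I;H^1)$. By \eqref{Lq}, $\int_{\rho>2}\rho^{4\gamma}=o(1)$, and $(\vr_n,p_n)\to(\rho,P(\rho)-P(1))$ in $L^2(I;L^2)$. Hence $Z_n\to u-\nu^{-1}\cB P(\rho)$. The bounds of the proposition follow from \eqref{ell} and \eqref{Vb} by lower semicontinuity. A subsequence of $W_n$ converges weakly in $L^2(I;H^1)$ to some $W$, and $\sqrt{\vr_n}\,W_n$ is bounded in $L^\infty(I;L^2)$. Passing to the limit in the first equation of \eqref{eqV} gives $\cA u-\nabla P(\rho)=\rho W$. \qed

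\section{The proofs of Theorem \ref{main2} and Corollary \ref{cor}}\label{s7}

We use the original variables, assume $E_0\ge1$, and drop the index $n$. Now $o(1)$ refers to $n\to\infty$. We write $X=(A,M)=S_{1/\ep}(a,m)$, and $\Pi_R$ for the projection onto the Fourier modes with $|\xi|\le R$.

\subsection{Compactness and the limit system}

Let $\psi(\rho)=\operatorname{sgn}(\rho-1)\sqrt{2H(\rho)}$ and $\widetilde X=(\psi(\rho)/\ep,\sqrt\rho\,u)$. Then $\|\widetilde X\|_2^2=2E$. Since $|\psi(\rho)-(\rho-1)|+(\sqrt\rho-1)^2\lesssim H(\rho)$, we have $\|\widetilde X-(a,m)\|_1\lesssim\ep E_0$. Also $\|\rho-1\|_{3/2}\to0$ uniformly in time. So $u$ is bounded in $L^2H^1$, and $u-m\to0$ in $L^2L^1$. The system reads
\begin{equation}\label{fil}
\p_t\big[\cL(-t/\ep)(a,m)\big]=\cL(-t/\ep)\big(0,\ \cA u-\Div\cT_0(\widetilde X)\big).
\end{equation}
Thus each Fourier coefficient of $\cL(-t/\ep)(a,m)$ is bounded in $H^1_{loc}([0,\infty))$. Along a subsequence, they all converge locally uniformly to the coefficients of some $(0,v)+\cV\in L^\infty L^2$, with $\Div v=0$ and $\cV\in(\operatorname{Ker}L)^\perp$. In particular $u\rightharpoonup v$.

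On the set of times where $N\le\Lambda$, we have $\|\widetilde X-X\|_2=o(1)$ uniformly. This follows from
\[
|\sqrt\rho\,u-M|\le\sqrt\rho\,|u-U|+|\sqrt\rho-r||U|,\qquad|\psi(\rho)-\ep A|\lesssim H(\rho|r)^{1/2}+\ep^2A^2,
\]
together with $\|\sqrt\rho-r\|_2=O(\ep)$ and $\|U\|_\infty=O(\ep^{-1/2})$. By Proposition \ref{p1}, therefore,
\[
\limsup_n\int_0^T\|(1-\Pi_R)\widetilde X\|_2^2\lesssim T\Lambda R^{-2}+E_0^2/\Lambda\qquad\text{for all }R,\Lambda,T.
\]
It follows that
\begin{equation}\label{str}
\widetilde X-(0,v)-\cL(t/\ep)\cV\to0\qquad\text{in }L^2_{loc}([0,\infty);L^2).
\end{equation}

Write $\cL(\tau)\cV=(\alpha,\nabla\phi)$, so that $\p_\tau\alpha=-\Delta\phi$ and $\p_\tau\phi=-\alpha$. By \eqref{str}, $\cT_0(\widetilde X)$ converges weakly to the mean over $\tau$ of $\cT_0(\alpha,v+\nabla\phi)$. The cross terms have mean zero, and
\[
\Div(\nabla\phi\otimes\nabla\phi)=\tfrac12\nabla(|\nabla\phi|^2-\alpha^2)-\p_\tau(\alpha\nabla\phi).
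\]
So $v$ solves \eqref{ins}, as in \cite{LM}. For fixed $\Lambda$, pass to a further subsequence along which the endpoints of the intervals of $\Sigma_\Lambda$ converge. By \eqref{m1}, all times outside a closed set of measure $CE_0/\Lambda$ are regular for $v$. This proves part 1.

\subsection{Transfer of regularity}

Let $v\in L^4(t_1,t_2;H^1)$ and $0<\delta<t_2-t_1$. We claim that there is $B$ such that
\begin{equation}\label{claim}
N\le B\quad\text{on }[t_1+\delta,t_2]\text{ for all large }n .
\end{equation}
By Proposition \ref{p1}, there is $s\in(t_1,t_1+\delta)$, depending on $n$, with $N(s)\le\Lambda_0:=CE_0/\delta$. Let $B>\Lambda_0$, and let $[s,s']\subset[s,t_2]$ be the largest interval on which $N\le B$. There $\cN\le\ep B$ in acoustic variables.

By \eqref{hi}, $\cH'+c\cH\le C\cN^2$, so $\cE\le C\ep\Lambda_0+C(\ep B)^2$. The interval has length $O(\ep^{-2})$ in acoustic variables, so \eqref{cub} gives $\int\cN\cD=O(\ep^2)$ for fixed $B$. Scaling \eqref{lo1} back, we find for $t\in[s,s']$
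\begin{equation}\label{Nt}
cN(t)+c\int_s^t\|\nabla^2X\|_2^2\le C\Lambda_0+\int_s^t\mathcal C(X)+o(1),\qquad\mathcal C(X)=2\int S_{1/\ep}\Div\cT_0(X)\cdot\Delta M .
\end{equation}
We decompose $X=(1-\Pi_R)X+(0,v_R)+X_R$, where $v_R=\PP\Pi_Rm$ and $X_R=\Pi_R(a,\QQ m)$, and expand the cubic form $\mathcal C$. Each term is bounded by either of
\[
C\|\nabla(X_1\otimes X_2)\|_2\|\nabla^2X_3\|_2,\qquad C\|\nabla^2(X_1\otimes X_2)\|_2\|\nabla X_3\|_2 .
\]
We use the first bound when the factor singled out below is $X_1$ or $X_2$, and the second when it is $X_3$. By the Sobolev and Agmon inequalities, a term containing a factor $X_j$ is then at most
\[
C\|\nabla X_j\|_2\|\nabla X\|_2^{1/2}\|\nabla^2X\|_2^{3/2}.
\]

\emph{Terms containing $(1-\Pi_R)X$.} Since $\|\nabla(1-\Pi_R)X\|_2^2\le R^{-1}\|\nabla X\|_2\|\nabla^2X\|_2$, these are at most $C(B/R)^{1/2}\|\nabla^2X\|_2^2$. They are absorbed if we fix $R=R(B)$ large.

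\emph{Terms containing $v_R$.} These are at most $\frac c4\|\nabla^2X\|_2^2+C\|\nabla v_R\|_2^4N$.

\emph{The term $\mathcal C(X_R)$.} Expand $X_R$ in eigenfunctions of $L$. We get a finite sum of products of three filtered Fourier coefficients with phases $\exp(i\Omega t/\ep)$, where $\Omega=\pm|\xi|\pm|\xi'|\pm|\xi+\xi'|$. If $\Omega\ne0$, an integration by parts and \eqref{fil} show that the time integral is $O(\ep)$. If $\Omega=0$, then $\xi$ and $\xi'$ are parallel. By Lemma \ref{lcol}, and since $\|X_R\|_2^2\le2E_0+o(1)$, the resonant terms add up to at most
\[
C\|X_R\|_2^{5/4}\|\nabla^2X\|_2^{7/4}\le\tfrac c4\|\nabla^2X\|_2^2+CE_0^5 .
\]

Now $v_R\to\Pi_Rv$ uniformly. So \eqref{Nt} and Gronwall's lemma give, on $[s,s']$ and for large $n$,
\[
N\le C\big(\Lambda_0+E_0^5(t_2-t_1)+1\big)\exp\Big(C\int_{t_1}^{t_2}\|\nabla v\|_2^4\Big).
\]
The right side does not depend on $B$. Taking $B$ twice as large forces $s'=t_2$, and \eqref{claim} follows.

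Given $J$, choose $t_1,t_2,\delta$ as above with $J\subset[t_1+2\delta,t_2]$. Take $\Lambda\ge\max(B,1)$ with $c_1\Lambda^{-2}\le\delta$. Proposition \ref{p4} gives \eqref{m1}--\eqref{m3} on $J$. By \eqref{m2}, $\cL(-t/\ep)X$ is bounded in $L^\infty(J;H^k)$ for every $k$. Its Fourier coefficients converge uniformly, so it converges to $(0,v)+\cV$ in each of these spaces. Finally $U-M=-\ep AU\to0$, and the second line of \eqref{m2} gives \eqref{conv}. This proves part 2.

\subsection{The energy inequality for the limit}

Clearly \eqref{data} gives $v(0)=\PP u_0$. Since $\int_0^t\|\Pi_R\Div u\|_2^2\to\frac12\int_0^t\|\nabla\Pi_R\cV\|_2^2$, we have $\cV\in L^2H^1$. By \eqref{fil} and \eqref{str}, for fixed $R$,
\begin{equation}\label{ac}
\frac12\|X_R(t)\|_2^2+\nu\int_0^t\|\Pi_R\Div u\|_2^2\to\frac12\|\Pi_R(a_0,\QQ u_0)\|_2^2+\int_0^t\mathcal K_R,
\end{equation}
where $\mathcal K_R$ is the mean over $\tau$ of $\int\cT_0(\alpha,v+\nabla\phi):\nabla^2\Pi_R\phi$.

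The term $v\otimes v$ does not contribute to $\mathcal K_R$. In the terms linear in $v$, the mean only couples modes of $\phi$ with the same $|\xi|$. So $\phi$ may be replaced there by $\Pi_R\phi$, and these terms give $\int v\cdot\nabla|\nabla\Pi_R\phi|^2=0$. What remains is a sum over parallel frequencies. By Lemma \ref{lcol}, it is dominated by $C\|\cV\|_2^{3/2}\|\nabla\cV\|_2^{3/2}$, and as $R\to\infty$ it converges to a cubic form that is continuous on $H^1$. For trigonometric polynomials, this form is the mean of $\frac12\int((\gamma-1)\alpha^2-|\nabla\phi|^2)\Delta\phi$. It vanishes, because
\[
\int\alpha^2\Delta\phi=-\frac13\frac d{d\tau}\int\alpha^3,\qquad\int(|\nabla\phi|^2-\alpha^2)\Delta\phi=-\frac d{d\tau}\int\alpha|\nabla\phi|^2 .
\]
Hence $\int_0^t\mathcal K_R\to0$ as $R\to\infty$.

For almost every $t$, the energy inequality gives
\[
\frac12\|v_R(t)\|_2^2+\frac12\|X_R(t)\|_2^2+\int_0^t\mu\|\nabla\PP u\|_2^2+\nu\|\Pi_R\Div u\|_2^2\le E_{in}+o(1).
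\]
Subtract \eqref{ac}, let $n\to\infty$, and then let $R\to\infty$. This proves part 3 for almost every $t$, and for all $t$ by weak continuity. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The strong solution of Fujita and Kato \cite{FK} belongs to $L^4(0,T;H^1)$ for $T<T_0$. By Theorem \ref{main2}(3) and weak--strong uniqueness \cite{Se}, every subsequential limit coincides with it on $[0,T_0)$. So every subsequence has a further subsequence to which Theorem \ref{main2}(2) applies on $J$, with the same $v$ and $\Lambda$. This gives the assertions for the whole sequence. If $T_0=\infty$, combine them with $\Sigma_1\subset[0,CE_0]$.
\end{proof}

\section{Appendix}\label{s8}

The following facts hold on $\kappa\T$, uniformly for $\kappa\ge\kappa_b/2$. The embeddings $H^1\subset L^6$, $H^{3/4}\subset L^4$, $H^{1/4}\subset L^{12/5}$ and $W^{1,4}\subset L^\infty$ hold, and so do Bernstein's inequalities. For $z$ of mean zero,
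\[
\|z\|_6\lesssim\|\nabla z\|_2,\qquad\|z\|_\infty^2\lesssim\|\nabla z\|_2\|\nabla^2z\|_2\ \ \text{(Agmon)},\qquad\|z\|_\infty\lesssim\|\nabla z\|_2+\|\nabla z\|_4 .
\]
For $1<q<\infty$ we have $\|\cB z\|_{W^{1,q}}\le C_q\|(1-S)z\|_q$ and $\|\nabla^2z\|_q\le C_q\|\cA z\|_q$, by Mikhlin's theorem. Fourier projections onto cubes are uniformly bounded on $L^q$, by the theorem of M.~Riesz.

\begin{Lemma}\label{lcm}
$\|\nabla(V\cdot\nabla\cB p-\cB\Div(pV))\|_2\lesssim\|\nabla V\|_3\|p\|_6$.
\end{Lemma}

\begin{proof}
Let $\mathsf R=\p_i\p_j\Delta^{-1}$. The Coifman--Meyer estimate \cite{CM}, in the periodic form used in \cite{De}, states that $\|\nabla[z,\mathsf R]g\|_2\lesssim\|\nabla z\|_3\|g\|_6$. It is invariant under dilations of the torus. The expression in the lemma is a sum of terms
\[
[V_j,\mathsf R(1-S)]p=[V_j,\mathsf R](1-S)p-\mathsf R[V_j,S]p .
\]
Since $S$ has a Schwartz kernel, $\|\nabla[V_j,S]p\|_2\lesssim\|\nabla V\|_3\|p\|_6$.
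\end{proof}

\begin{Lemma}\label{lid}
Let $(\rho,u)$ be a weak solution of \eqref{res}. On a bounded time interval, let $V$ and $\varphi$ belong to $L^\infty W^{1,q}$ for all $q<\infty$, with bounded divergence and with time derivative in $L^2L^6$. Then, with $w=u-V$,
\begin{align}
\ddt\int\Big(\frac12\rho|w|^2+H(\rho)\Big)+\sigma\fa(u,w)&\le-\int\rho w\cdot D_tV-\int P(\rho)\Div V,\label{id1}\\
\ddt\int\rho w\cdot\varphi+\sigma\fa(u,\varphi)&=\int\rho w\cdot D_t\varphi-\int\rho\varphi\cdot D_tV+\int P(\rho)\Div\varphi .\label{id2}
\end{align}
\end{Lemma}

\begin{proof}
For smooth fields, test the momentum equation with $V$ and $\varphi$, test the continuity equation with $|V|^2/2$ and $V\cdot\varphi$, and use the energy inequality, as in \cite{FJN}. In general, mollify $V$ and $\varphi$. All terms converge, because $P(\rho)\in L^\infty L^1$ and, as $\gamma>3/2$, $\rho u\in L^2L^{6/5}$ and $\rho|u|^2\in L^1L^q$ for some $q>1$.
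\end{proof}

By \eqref{ren}, the field $\cB\beta(\rho)$ satisfies the hypotheses of Lemma \ref{lid} whenever $\beta$ is $C^1$ and constant for large arguments.

\begin{Lemma}\label{lcol}
Let $c_\xi\ge0$ be indexed by the dual lattice of $\T$, with $c_0=0$. Put $|c|_s^2=\sum|\xi|^{2s}c_\xi^2$. Then
\[
\sum_{\xi\parallel\xi'}|\xi+\xi'|\,c_\xi c_{\xi'}c_{\xi+\xi'}\lesssim|c|_0^{3/2}|c|_1^{3/2},\qquad\sum_{\xi\parallel\xi'}|\xi+\xi'|^3c_\xi c_{\xi'}c_{\xi+\xi'}\lesssim|c|_0^{5/4}|c|_2^{7/4}.
\]
\end{Lemma}

\begin{proof}
First let $c$ be supported on one line through the origin. The lattice points on it are uniformly separated, so $\|c\|_{\ell^1}\lesssim|c|_0^{1/2}|c|_1^{1/2}$. By Young's inequality the two sums are bounded by $C\|c\|_{\ell^1}|c|_0|c|_1$ and $C\|c\|_{\ell^1}|c|_1|c|_2$. With $|c|_1^2\le|c|_0|c|_2$, this gives the result on one line. The general case follows by summing over lines with H\"older's inequality, since the exponents add up to $3\ge2$.
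\end{proof}

\end{document}
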